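\documentclass{amsart}
\usepackage{amssymb}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\e{\epsilon}
\def\B{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\Sg{\mathfrak{S}}
\def\J{\mathfrak{J}}
\def\M{\mathfrak{M}}
\newtheorem{Question}{Question}
\newtheorem*{hyp}{Hypothesis V}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Integral Points in Boxes and the Values of Forms in Few Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-singular integral form of degree $d$ in $n$ variables. Birch's form of the circle method describes the values of $F$ when $n$ is exponentially large in $d$. Taking as our input Vojta's height inequality, two proofs of which were announced in December 2026, we show that $n\geq d(d+3)/2$ suffices for $F$ to represent almost every integer that it represents locally, with the expected frequency. The proof combines uniform bounds for integral points in boxes, the geometry of numbers and an average along lines. We deduce the Bateman-Horn asymptotic for $F$. We also obtain the Hasse principle, and a lower bound of the order predicted by Manin, for every hypersurface $F(x)=G(y)$ with $G$ non-singular of degree $d$ in more than $d$ variables.
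\end{abstract}
\maketitle

\section{Background and Motivation}

Let $V$ be an affine variety over $\Q$. A central problem in Diophantine geometry is to read off from the geometry of $V$ how many integral points it has in a box of side $P$. For an irreducible plane curve of degree $d$, Bombieri and Pila \cite{BP} proved the bound $O_{d,\e}(P^{1/d+\e})$, whatever the coefficients. Mendes da Costa \cite{MdC} lowered the exponent for elliptic curves $y^2=f(x)$, using the repulsion method of Helfgott and Venkatesh \cite{HV}. Uniformity matters because it allows such bounds to be summed over the fibres of a map. This is how \cite{MdC} obtains an upper bound towards Manin's Conjecture for del Pezzo surfaces of degree 1.

The conjectures of Manin and of Hardy and Littlewood also assert that points \textit{exist}, and upper bounds appear to say nothing about this. For an arbitrary non-singular form $F$ of degree $d$ in $n$ variables one relies instead on Birch's theorem \cite{Bi}, which needs $n>(d-1)2^d$. Browning and Prendiville \cite{BrP} reduced this to $n>(d-\frac12\sqrt d)2^d$. Problems involving an average over the values of $F$ have proved only slightly cheaper: Destagnol and Sofos \cite{DS} count prime values when $n\geq\max\{4,(d-1)2^{d-1}+1\}$. Far fewer variables suffice for diagonal forms \cite{Va} and for random ones \cite{BLS}, but for a general given form the loss of $2^d$ in Weyl differencing has remained. This suggests the following question.

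\begin{Question}
Are the values of a non-singular form of degree $d$ governed by local conditions once the number of variables exceeds a polynomial in $d$?
\end{Question}

We shall show that sufficiently sharp uniform upper bounds give a positive answer for almost all values. We derive those bounds from the following case of Vojta's Main Conjecture \cite{Vo}.

\begin{hyp}
Let $X$ be a smooth projective variety over $\Q$, let $\mathcal D$ be a simple normal crossings divisor, let $H$ be ample and let $\e>0$. For all $x\in X(\Q)$ outside a proper closed subset,
\[ h_{K_X+\mathcal D}(x)\leq N(\mathcal D,x)+\e h_H(x)+O(1), \]
where $N(\mathcal D,x)$ is the sum of the local heights for $\mathcal D$ at the finite primes.
\end{hyp}

Proofs of a stronger statement were announced in December 2026 by Alp\"oge and a collaborator \cite{Al} and by OpenAI \cite{OAI}. We have not verified them, so we keep it as a hypothesis. \textit{All the theorems, propositions and corollaries below assume Hypothesis V.}

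Fix a smooth function $w\geq0$ with compact support in $\R^n\setminus\{0\}$ and put
\[ r(c)=\sum_{x\in\Z^n,\ F(x)=c}w(x/P). \]
Let $\J$ be the density of the image of the measure $w(x)dx$ under $F$, and let
\[ \Sg(c)=\prod_p\sigma_p(c),\qquad \sigma_p(c)=\lim_{k\to\infty}\frac{\#\{x \bmod p^k:F(x)\equiv c\}}{p^{k(n-1)}}. \]

\begin{main}
Let $F\in\Z[x_1,\ldots,x_n]$ be a non-singular form of degree $d\geq2$, with $n\geq d(d+3)/2$. Then there is a $\delta>0$ such that
\begin{equation}\label{eq:main}
\sum_{c\in\Z}\left|r(c)-P^{n-d}\Sg(c)\J(c/P^d)\right|\ll P^{n-\delta}.
\end{equation}
Moreover, of the integers $|c|\leq X$ which $F$ represents over $\R$ and over every $\Z_p$, all but $O(X^{1-\delta})$ are represented over $\Z$.
\end{main}

This has consequences in which no exceptional set appears.

\begin{thm}\label{th:hasse}
Let $F$ be as in the Main Theorem and let $G$ be a non-singular integral form of degree $d$ in $m>d$ variables. If the hypersurface $F(x)=G(y)$ in $\PP^{n+m-1}$ has points over every completion of $\Q$, then it has $\gg P^{n+m-d}$ rational points of naive height at most $P$, for all large $P$.
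\end{thm}

\begin{thm}\label{th:primes}
Let $F$ be as in the Main Theorem and let $\nu(p)$ be the number of its zeros in $\mathbb F_p^n$. Then, with $\Lambda$ the von Mangoldt function,
\[ \sum_{x\in\Z^n}w(x/P)\Lambda(|F(x)|)=P^n\int w(x)dx\prod_p\frac{1-\nu(p)/p^n}{1-1/p}+o(P^n). \]
\end{thm}

For $d=10$, Theorem \ref{th:hasse} needs $76$ variables where Birch's theorem needs $9217$. Theorem \ref{th:primes} needs $65$ in place of $4609$.

The uniform upper bound behind these results is the following.

\begin{thm}\label{th:fibres}
Let $G_1,\ldots,G_s\in\Z[x_1,\ldots,x_n]$ be non-constant forms, not all linear, whose degrees have sum $D$. Suppose that the set $\Sigma\subset\C^n$ on which their gradients are linearly dependent has codimension greater than $D$. Then for every $\e>0$ there is an $\eta>0$ with the following property. After $O(P^{n-\eta})$ points are removed from $\Z^n\cap[-P,P]^n$, every fibre of $(G_1,\ldots,G_s)$ contains $O(P^{n-D+\e})$ of the remaining points.
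\end{thm}

In particular a non-singular form in $n>d$ variables takes $\gg P^{d-\e}$ values on the box, which is impossible when $n<d$. Because of the factor $P^\e$, this alone does not give even a positive proportion of the integers. We therefore apply Theorem \ref{th:fibres} to all the coefficients of the polynomial $t\mapsto F(x+tv)$ at once. It shows that these polynomials are nearly as widely spread as their size permits. The average over $t$ then saves a fixed power of $P$, which outweighs $P^\e$.

\section{Notations and Conventions}

The parameter $P$ is large and $\B(P)=\Z^n\cap[-P,P]^n$. Implied constants may depend on the fixed polynomials, weights and exponents, but never on $P$ or on the fibre under consideration. We write $e(\alpha)=e^{2\pi i\alpha}$ and $\Lambda(0)=0$. The Euclidean norm is $|\cdot|$. The successive minima of a lattice are $\lambda_1\leq\lambda_2\leq\cdots$, with $\lambda_i=\infty$ when $i$ exceeds the rank. The \textit{Pl\"ucker vector} of a subspace $W\subset\Q^N$ is the exterior product of a basis of $W\cap\Z^N$. Its norm is the covolume of that lattice.

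An algebraic set over $\C$ is \textit{bounded} if it is cut out by $O(1)$ polynomials of degree $O(1)$, with no restriction on their coefficients. Boundedness is preserved on taking components, intersections, closures of projections, and closures of the loci where fibres have a given dimension. We often use the \textit{trivial bound}: a bounded affine set of dimension $b$ meets a product of sets of at most $L$ numbers in $O(L^b)$ points.

\section{Repulsion and tangent vectors}

Fix a system $f(c,z)$ of integer polynomials in parameters $c=(c_1,\ldots,c_a)$ and unknowns $z=(z_1,\ldots,z_N)$. Fix also $A\geq1$ and $\e>0$. Let $c\in\Z^a$ have $|c_i|\leq P^A$, let $1\leq B_i\leq P^A$, and put $\|z\|=\max|z_i|/B_i$. In this section and the next, $S$ is a set of integer solutions of $f(c,z)=0$ with $\|z\|\leq1$. To $z\in S$ we attach its \textit{tangent lattice}
\[ K_z=\{u\in\Z^N:\partial_zf(c,z)u=0\}, \]
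with the norm $\|\cdot\|$. Implied constants depend only on $f$, $A$ and $\e$.

The case $b=0$ of the next proposition says that points with no short tangent vector repel one another, so that only boundedly many fit in the box.

\begin{Prop}\label{pr:rep}
Let $0\leq b\leq N$ be an integer and let $L\geq1$. Suppose that
\[ \lambda_1(K_z)\geq L^{-1}\quad\text{and}\quad\lambda_{b+1}(K_z)\geq L^bP^\e \]
for all $z\in S$. Then $S$ lies in a bounded algebraic set of dimension at most $b$.
\end{Prop}

The proof obtains uniformity from fibre powers, an idea of Caporaso, Harris and Mazur \cite{CHM} which Abramovich \cite{Ab} applied to integral points. The treatment of short lattice vectors as derivatives goes back to Vojta \cite{Vo}. For other recent counting applications of Vojta's inequality see \cite{X1,X2}.

\begin{cor}\label{co:tangent}
Suppose that for each $z\in S$ there are at most $M$ vectors $u\in K_z$ with $\|u\|\leq P^\e$, where $M\geq1$. Then $\#S\ll M$.
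\end{cor}

\begin{proof}
We may assume that $M\leq P^{O(1)}$. Take a prime $q\in[2M,4M]$. A non-zero $u\in K_z$ with $\|u\|\leq P^\e$ is non-zero modulo $q$, since otherwise the first $q$ multiples of $u/q$ would contradict the hypothesis. Choose $\ell\in\{0,\ldots,q-1\}^N$ at random. For each $z$, with probability at least $1/2$, no such $u$ has $q\mid\ell\cdot u$. Hence there are $\ell$ and $0\leq\rho<q$ such that at least $\#S/2q$ points have this property and satisfy $\ell\cdot z\equiv\rho\pmod q$.

Adjoin the parameters $\ell,\rho,q$, an unknown $z'$ of size $P^{O(1)}$, and the equation $\ell\cdot z-\rho=qz'$. At the selected points the new tangent lattice has $\lambda_1\geq P^\e$. By Proposition \ref{pr:rep} with $b=0$ and $L=1$, there are $O(1)$ of them.
\end{proof}

\section{Proof of Proposition \ref{pr:rep}}

The following lemma is our only direct use of Hypothesis V.

\begin{lem}\label{le:vojta}
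Let $Z\subset\A^N$ be closed and defined over $\Q$, and let $\e>0$. There are finitely many subvarieties $Z_l\subset Z$ over $\Q$ with the following property. Each $z\in Z(\Z)$ is a smooth point of some $Z_l$ for which the Pl\"ucker vector $\xi$ of $T_zZ_l$ satisfies
\[ |\xi_I|\ll(1+|z|)^\e\prod_{i\in I}\max(1,|z_i|)\qquad(\#I=\dim Z_l). \]
\end{lem}

\begin{proof}
By Noetherian induction it suffices to take $Z$ geometrically irreducible of positive dimension, and to prove the inequality for $T_zZ$ on a dense open set. Let $X$ be a resolution of the closure of $Z$ in $(\PP^1)^N$ such that the reduced preimage $\mathcal D$ of the boundary has simple normal crossings. Let $H_i$ be the pullback of the divisor $z_i=\infty$.

Near $H_i$ we have $dz_i=-z_i\,d\log(1/z_i)$, and $H_i$ is supported in $\mathcal D$. So $dz_I=\bigwedge_{i\in I}dz_i$ is a global section of $K_X+\mathcal D+\sum_{i\in I}H_i$. Give $K_X+\mathcal D$ an adelic metric coming from a model. We regard $\xi$ as a vector in the dual of the fibre at $z$, so that $h_{K_X+\mathcal D}(z)=\sum_v\log\|\xi\|_v$. Pairing $\xi$ with $dz_I$ gives
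\[ |\xi_I|_v\leq C_v\|\xi\|_v\prod_{i\in I}\max(1,|z_i|_v), \]
where $C_v=1$ for almost all $v$. As $z$ is integral and $\xi$ is primitive, $\|\xi\|_p\geq1/C_p$ for every prime $p$. Therefore
\[ \frac{|\xi_I|}{\prod_{i\in I}\max(1,|z_i|)}\ll\exp h_{K_X+\mathcal D}(z). \]
Since $\mathcal D\leq\sum H_i$, integrality gives $N(\mathcal D,z)=O(1)$. Since $\sum H_i$ is big, an ample height is $O(\log(2+|z|))$ on a dense open set. Hypothesis V now gives the result.
\end{proof}

\begin{lem}\label{le:slice}
Fix $k\geq1$. If $S^k$ lies in a bounded set $W$ of dimension less than $(b+1)k$, then $S$ lies in a bounded set of dimension at most $b$.
\end{lem}

\begin{proof}
This is clear for $k=1$. For $k>1$ let $W_z$ be the fibre over the first factor, and let $Y$ be the closure of $\{z:\dim W_z\geq(b+1)(k-1)\}$. Then $Y$ is bounded and $\dim Y\leq b$. Either $S\subset Y$, or we take $z\in S\setminus Y$ and apply induction to $S^{k-1}\subset W_z$.
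\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rep}]
Fix $k$ with $\e k>aA+2$. Apply Lemma \ref{le:vojta}, with exponent $1/A$, to
\[ Z=\{(c,z^{(1)},\ldots,z^{(k)}):f(c,z^{(j)})=0\text{ for all }j\}. \]
Take a point of $\{c\}\times S^k$. Let $Z_l$ be the subvariety supplied by the lemma, and let $\xi$ be the Pl\"ucker vector of its tangent space. Let $K$ be the lattice of integral tangent vectors to $Z_l$ with zero $c$-component, and let $m$ and $\xi'$ be its rank and Pl\"ucker vector.

Extend a basis of $K$ to a basis of all the integral tangent vectors. The $c$-components of the added vectors are independent, so they have a non-zero maximal minor, with index set $J$ say. Thus $|\xi_{J\cup I}|\geq|\xi'_I|$ for every set $I$ of $m$ of the $z$-coordinates. Lemma \ref{le:vojta} gives $|\xi'_I|\ll P^{aA+1}\prod_{i\in I}B_i$, where $B_i$ is the side belonging to the coordinate $i$. By Minkowski's second theorem, for the norm $\max_j\|u^{(j)}\|$,
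\[ \lambda_1(K)\cdots\lambda_m(K)\ll P^{aA+1}. \]

On the other hand $K\subset\bigoplus_jK_{z^{(j)}}$. So all its minima are at least $L^{-1}$, and at most $bk$ of them are below $L^bP^\e$. If $m\geq(b+1)k$ their product is at least $P^{\e k}$, which is impossible for large $P$. Hence $m<(b+1)k$.

The local dimension of the fibre of $Z_l$ over $c$ is at most $m$ at our point. So $S^k$ is covered by the components of dimension less than $(b+1)k$ of these finitely many fibres, and Lemma \ref{le:slice} applies.
\end{proof}

\section{Lattices in polynomial families}

To use Corollary \ref{co:tangent} we must show that tangent lattices are seldom lopsided. This is a form of Peyre's freeness \cite{Pe}, which Browning and Sawin \cite{BS} studied for hypersurfaces in exponentially many variables. Our argument is an arithmetic analogue of the proof of the Grauert-M\"ulich theorem: a vector which is much shorter than all others must vary algebraically.

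\begin{Prop}\label{pr:lat}
Let $M(x)$ be a matrix over $\Z[x_1,\ldots,x_n]$ with $N$ columns, where $n,N\geq2$. Let $E\geq1$ be an integer such that every non-zero $\omega\in\C[x]^N$ with $M\omega=0$ has degree at least $E$. Put $\LL(x)=\Z^N\cap\ker M(x)$, with the Euclidean norm. For each $0<\gamma<1$ there is an $\eta>0$ such that only $O(P^{n-\eta})$ points $x\in\B(P)$ satisfy
\begin{equation}\label{eq:bad}
\lambda_1(\LL(x))\leq P^{E-\gamma}\quad\text{and}\quad\lambda_2(\LL(x))\geq P^\gamma\lambda_1(\LL(x)).
\end{equation}
\end{Prop}

Call such points $x$ \textit{bad}. For bad $x$ let $u_x$ be a shortest non-zero vector of $\LL(x)$, and put $p_x=(x,[u_x])\in\A^n\times\PP^{N-1}$. We first show that a single variety of dimension $n$ contains few of the $p_x$.

We use Heath-Brown's version of the Bombieri-Pila bound \cite[Theorem 15]{HB}. An absolutely irreducible $R\in\Z[t,y]$ of degree $O(1)$ has
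\begin{equation}\label{eq:HB}
O_\e\left(W^\e\exp(\log B_1\log B_2/\log W)\right)
\end{equation}
integer zeros with $|t|\leq B_1$ and $|y|\leq B_2$. Here $W$ is the maximum of $B_1^iB_2^j$ over the monomials $t^iy^j$ of $R$.

\begin{lem}\label{le:curve}
Let $R\in\Z[t,y]$ be absolutely irreducible of degree $O(1)$, with $g=\deg_yR\geq1$ and $h=\deg_tR$. Suppose that $g\geq2$ or $h\geq E$. Then the number of integers $t\ll P$ for which $R(t,y)=0$ has a rational root of height $O(P^{E-\gamma})$ is $O(P^{1-\theta})$. Here $\theta>0$ and the implied constant are independent of the coefficients of $R$.
\end{lem}

\begin{proof}
We may assume that $R$ is primitive and that there are more than $(\deg R)^2$ such points. By B\'ezout's theorem they determine $R$ up to a scalar. So its coefficients are at most $P^{O(1)}$, by Cramer's rule.

Suppose that $g\geq2$, and let $R_g(t)$ be the coefficient of $y^g$. Apart from $O(1)$ values of $t$, the number $y'=R_g(t)y$ is a root of $R_g(t)^{g-1}R(t,y'/R_g(t))$. This polynomial is monic in $y'$ and absolutely irreducible. Thus $y'$ is an integer bounded by some $B_2=P^{O(1)}$. As $W\geq B_2^g$, the bound \eqref{eq:HB} is $O(P^{2/3})$.

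Now let $R=f_2(t)y-f_1(t)$, and put $m=\gcd(f_1(t),f_2(t))$. As $h\geq E$, either $\max|f_i(t)|\leq P^{h-\gamma/2}$ or $m\gg P^{\gamma/2}$. One of the $f_i$ has degree $h$, and in the first case $t$ lies within $P^{1-\gamma/2h}$ of one of its roots.

In the second case note that the ideal $(f_1,f_2)$ of $\Z[t]$ contains a non-zero integer of size $P^{O(1)}$. So there are $O_\e(P^\e)$ possible values of $m$. If $h+1$ values of $t$ give the same $m$, then $m$ divides their Vandermonde determinant, because $R$ is primitive. They therefore span an interval of length at least $m^{1/h^2}$. So each $m$ arises $O(P^{1-\gamma/2h^2})$ times.
\end{proof}

\begin{lem}\label{le:one}
A bounded irreducible variety $Y\subset\A^n\times\PP^{N-1}$ of dimension $n$ which dominates $\A^n$ contains $O(P^{n-\theta})$ of the points $p_x$. Here $\theta>0$ and the implied constant are independent of the coefficients of $Y$.
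\end{lem}

\begin{proof}
A bounded proper closed subset of $Y$ contains $O(P^{n-1})$ of the points, by the trivial bound. So we may assume that $M(x)u=0$ on $Y$. We may also assume that $Y$ is defined over $\Q$, since otherwise the points lie on a distinct conjugate as well. We choose a function $y=\ell_1(u)/\ell_2(u)$ on $Y$, where the $\ell_i$ are linear forms with integer coefficients $O(1)$, as follows.

If $Y\to\A^n$ is not birational, take a ratio of coordinates which is not in $\Q(x)$. Otherwise $Y$ is the closure of the graph of $[\omega(x)]$, where $\omega$ has coprime polynomial entries and $M\omega=0$. Thus $\deg\omega\geq E$. Choose $\ell_2$ so that $\ell_2(\omega)$ has degree $\deg\omega$. Then choose $\ell_1$ so that $\ell_1(\omega)$ is coprime to it, which only requires avoiding $O(1)$ proper subspaces.

In both cases $y$ satisfies an absolutely irreducible equation $R(x,y)=0$ over $\Z$ of degree $O(1)$. Either $\deg_yR\geq2$, or $\deg_yR=1$ and $\deg_xR\geq E$. By Bertini's theorem \cite[Theorem 3.3.1]{La}, for $(x,v)$ outside a hypersurface in $\A^{2n}$ the polynomial $R(x+tv,y)$ is absolutely irreducible and has the same two degrees. These conditions are constructible in $(x,v)$ and the coefficients of $R$, so the hypersurface can be taken to be bounded.

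Choose a non-zero integer vector $v\ll1$ such that $\A^n\times\{v\}$ is not contained in the hypersurface. Discard the $O(P^{n-1})$ points for which $(x,v)$ lies on it or $\ell_2(u_x)=0$. The others lie on $O(P^{n-1})$ progressions $x+\Z v$, and Lemma \ref{le:curve} applies to each.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lat}]
At the cost of a factor $O(\log P)$ we count the set $S$ of bad points with $U\leq|u_x|<2U$, for some $U\geq1$. Fix an integer $k\geq2(2n+5)(n+1)/\gamma$ and put $T=\lceil(2P+1)^{1/k}\rceil$. Expand the points of $\B(P)$ in base $T$:
\[ x=-\lfloor P\rfloor(1,\ldots,1)+\sum_{i=0}^{k-1}a_iT^i,\qquad a_i\in\{0,\ldots,T-1\}^n. \]
For $0\leq j\leq k-2$, let the \textit{window} $\Gamma_j(x)$ be the set obtained by varying $a_j$ and $a_{j+1}$ while fixing the other digits. We shall show that $[u_x]$ is algebraic on each window, and then glue the windows together.

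Write a window as $\Gamma=\{x_0+qy:0\leq y_i<T^2\}$. Consider the system $M(x_0+qy)u=0$, with parameters $x_0,q$, in the box $|y_i|\leq T^2$, $|u_i|\leq2TU$. It has the solutions $(y,lu_x)$, where $x=x_0+qy\in S\cap\Gamma$ and $1\leq l\leq T$. A tangent vector $(y',u')$ with $y'=0$ has $u'\in\LL(x)$. So every non-zero integral tangent vector has norm at least $T^{-2}$ with respect to the box.

Suppose that there were $n+2$ independent integral tangent vectors of norm at most $T^{2n+3}$. Their $y'$-components have size $O(T^{2n+5})$. By Cramer's rule these satisfy two independent integer relations with coefficients $O(T^{(2n+5)n})$. This gives two independent vectors of $\LL(x)$ of length
\[ \ll T^{(2n+5)(n+1)}U\ll P^{\gamma/2}U, \]
contrary to \eqref{eq:bad}. So Proposition \ref{pr:rep} applies with $b=n+1$, $L=T^2$ and $\e=1/k$.

Our solutions therefore lie in a bounded set of dimension at most $n+1$. Since $T$ is large, that set contains each whole line $\{y\}\times\C u_x$. Hence the $p_x$ with $x\in S\cap\Gamma$ lie in a bounded subset of $\A^n\times\PP^{N-1}$ of dimension at most $n$. Let $\mathcal Y(\Gamma)$ be the set of its $O(1)$ components which dominate $\A^n$.

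The other components account for a proportion $O(T^{-2})$ of $\Gamma$. After discarding $O(P^n/T)$ points of $S$, we can therefore choose for each $x$ and $j$ a variety $Y_j(x)\in\mathcal Y(\Gamma_j(x))$ containing $p_x$. The intersection $\Gamma_j(x)\cap\Gamma_{j+1}(x)$ is a grid of $T^n$ points which determines both windows. Distinct irreducible varieties of dimension $n$ meet in smaller dimension, so $Y_j\neq Y_{j+1}$ at only $O(T^{n-1})$ points of this grid. Discarding a further $O(P^n/T)$ points leaves a set $S'$ on which $Y_j(x)=Y(x)$ does not depend on $j$.

Put $S_Y=\{x\in S':Y(x)=Y\}$, and let $\pi_i$ be the map which forgets the digit $a_i$. Each fibre of $\pi_i$ lies in a window, so it meets $O(1)$ of the sets $S_Y$. The Loomis-Whitney inequality $(\#S_Y)^{k-1}\leq\prod_i\#\pi_i(S_Y)$ now gives
\[ \sum_Y(\#S_Y)^{1-1/k}\leq\sum_i\sum_Y\#\pi_i(S_Y)\ll P^{n(1-1/k)}. \]
By Lemma \ref{le:one} we have $\#S_Y\ll P^{n-\theta}$. Hence $\#S'\ll P^{n-\theta/k}$, as required.
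\end{proof}

\section{Proof of Theorem \ref{th:fibres}}

Put $\Omega=\nabla G_1\wedge\cdots\wedge\nabla G_s$. It is homogeneous of degree $E=D-s\geq1$. Since $0\in\Sigma$ we have $n>D$. The algebraic input for Proposition \ref{pr:lat} is the following.

\begin{lem}\label{le:saito}
Let $s\leq r\leq D$, and let $\omega\in\bigwedge^r\C[x]^n$ be non-zero with $\nabla G_i\wedge\omega=0$ for all $i$. Then $\deg\omega\geq E$.
\end{lem}

\begin{proof}
Saito's theorem \cite{Sa} says the following for $\omega_1,\ldots,\omega_i\in\C[x]^n$. If $\omega_1\wedge\cdots\wedge\omega_i$ vanishes only in codimension greater than $p$, then every polynomial $p$-vector $\zeta$ with $\omega_1\wedge\cdots\wedge\omega_i\wedge\zeta=0$ has the form $\sum_{l\leq i}\omega_l\wedge\zeta_l$.

Suppose that $\omega=\nabla G_1\wedge\cdots\wedge\nabla G_{i-1}\wedge\zeta$. Since $\nabla G_i\wedge\omega=0$, the theorem applies to $\zeta$ and gives $\omega=\nabla G_1\wedge\cdots\wedge\nabla G_i\wedge\zeta_i$. By induction $\omega$ is the exterior product of $\Omega$ with a polynomial multivector, and the lemma follows.
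\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fibres}]
Let $\gamma=\min\{\e/n,\,1/(2E(E+1))\}$. For $s\leq r\leq D$ apply Proposition \ref{pr:lat} to
\[ \LL_r(x)=\Big\{u\in\textstyle\bigwedge^r\Z^n:\nabla G_i(x)\wedge u=0\text{ for all }i\Big\}. \]
Remove the points of $\Sigma$ and the points which are bad for some $r$. Let $x$ be one of those remaining.

Let $V$ be the span of the $\nabla G_i(x)$ and let $\xi$ be its Pl\"ucker vector. Then $|\xi|\leq|\Omega(x)|\ll P^E$. As $\LL_s(x)=\Z\xi$ and $x$ is not bad, we also have $|\xi|>P^{E-\gamma}$. The tangent lattice of the fibre through $x$ is $K_x=\Z^n\cap V^\perp$, which has covolume $|\xi|$. Its dual $K_x^*$ is the orthogonal projection of $\Z^n$ to $V^\perp$. Let $\mu_1\leq\cdots\leq\mu_{n-s}\leq1$ be the Euclidean minima of $K_x^*$. We claim that $\mu_1\geq1/P$.

Suppose not. We have $\mu_{E+1}^{E+1}\geq\mu_1\cdots\mu_{n-s}\gg P^{-E}$, so $\mu_{E+1}/\mu_1\gg P^{1/(E+1)}$. Hence $\mu_{j+1}/\mu_j\gg P^{2\gamma}$ for some $1\leq j\leq E$. The lattice $\LL_{s+j}(x)=\xi\wedge\bigwedge^j\Z^n$ is isometric to $\bigwedge^jK_x^*$ scaled by $|\xi|$. By Mahler's theorem on compound lattices, the minima of $\bigwedge^jK_x^*$ are comparable to the products of $j$ of the $\mu_i$, arranged in order. So the minima of $\LL_{s+j}(x)$ satisfy
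\[ \lambda_1\ll|\xi|\mu_1\cdots\mu_j\ll P^{E-1},\qquad\lambda_2/\lambda_1\gg\mu_{j+1}/\mu_j\gg P^{2\gamma}. \]
This makes $x$ bad, and the claim follows.

By transference, all the minima of $K_x$ are $O(P)$. Therefore the number of its vectors of length $O(P^{1+\gamma})$ is
\[ \ll P^{(1+\gamma)(n-s)}/|\xi|\ll P^{n-D+\e}. \]
Now apply Corollary \ref{co:tangent} to the system $G_i(x)=c_i$.
\end{proof}

\section{Proof of Main Theorem}

From now on $D=d(d+1)/2$. For a vector $v$, define forms $G_j$ of degree $d-j$ in $x$ by
\[ F(x+tv)=\sum_{j=0}^{d-1}G_j(x)t^j+F(v)t^d. \]
Their degrees have sum $D$.

\begin{lem}\label{le:polar}
There is a $v\in\Z^n$ for which $G_0,\ldots,G_{d-1}$ satisfy the hypothesis of Theorem \ref{th:fibres}.
\end{lem}

\begin{proof}
We have $(\nabla F)(x+tv)=\sum_jt^j\nabla G_j$. For non-zero $\alpha\in\C^d$, consider the cone
\[ Z_\alpha=\Big\{(x,v)\in\C^{2n}:\sum_j\alpha_j\nabla G_j=0\Big\}. \]
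On the subspace $v=\tau x$ its equation reads $\sum_j\alpha_j\binom{d-1}{j}\tau^j\,\nabla F(x)=0$. For suitable $\tau$ this forces $x=0$, and so $\dim Z_\alpha\leq n$. The union of the $Z_\alpha$ over $\PP^{d-1}$ thus has dimension at most $n+d-1$. For general $v$ it follows that $\dim\Sigma\leq d-1$. Finally $n-d+1>D$, by our assumption on $n$.
\end{proof}

We next collect the standard local estimates. For $(a,q)=1$ put
\[ A_q(a)=q^{-n}\sum_{x\bmod q}e(aF(x)/q),\qquad I(\beta)=\int w(x)e(\beta F(x))dx. \]

\begin{lem}\label{le:local}
We have $A_q(a)\ll_\e q^{-n/d+\e}$.
\end{lem}

\begin{proof}
By multiplicativity it suffices to show that $A_{p^k}(a)\ll p^{-kn/d}$ uniformly in $p$. There is a non-zero multiple $\Delta$ of $d$ such that $F$ is non-singular modulo each $p\nmid\Delta$, and such that $\min_iv_p(\partial_iF(x))\leq v_p(\Delta)$ whenever $p\nmid x$. If $k\geq2v_p(\Delta)+2$, then shifting $x$ by multiples of $p^{k-v_p(\Delta)-1}$ shows that the terms with $p\nmid x$ sum to zero. The other terms contribute $p^{-n}A_{p^{k-d}}(a)$ if $k>d$, and $p^{-n}$ otherwise. For $p\nmid\Delta$, Deligne \cite[Th\'eor\`eme 8.4]{De} gives $|A_p(a)|\leq(d-1)^np^{-n/2}$. Only finitely many prime powers remain, and induction on $k$ finishes the proof.
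\end{proof}

As $n/d\geq5/2$, the series $\Sg(c)=\sum_q\sum_{(a,q)=1}A_q(a)e(-ac/q)$ converges absolutely and uniformly, and $\sigma_p(c)=1+O(p^{-4/3})$. Thus $\Sg$ extends to a continuous non-negative function on $\hat\Z$. Since $\nabla F\neq0$ on the support of $w$, the function $I$ decays rapidly. So $\J(y)=\int I(\beta)e(-\beta y)d\beta$ is continuous. It has compact support, and $\J(F(x))>0$ wherever $w(x)>0$.

Let $\M(R)\subset\R/\Z$ be the union of the arcs $|\alpha-a/q|\leq RP^{-d}$ with $q\leq R$. Put $Q=P^{1/12}$, $\M=\M(Q)$ and $S_w(\alpha)=\sum_xw(x/P)e(\alpha F(x))$. For $R\leq2Q^2$ the set $\M(R)$ has measure $O(R^3P^{-d})$. Splitting into residue classes gives, on this set,
\[ S_w(a/q+\beta)=P^nA_q(a)I(P^d\beta)+O(P^{n-1}R^2). \]
Consequently
\begin{equation}\label{eq:L1}
\int_{\M(2Q^2)}|S_w(\alpha)|d\alpha\ll P^{n-d},
\end{equation}
and, uniformly in $c$,
\begin{equation}\label{eq:major}
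r^\sharp(c):=\int_\M S_w(\alpha)e(-\alpha c)d\alpha=P^{n-d}\left(\Sg(c)\J(c/P^d)+O(Q^{-1/3})\right).
\end{equation}

We shall need no estimate for $S_w$ on the minor arcs. Instead we average over the coefficients of a polynomial in one variable, in the spirit of \cite{SS}.

\begin{proof}[Proof of \eqref{eq:main}]
Choose $C$ so that $r(c)$ and $\J(c/P^d)$ vanish for $|c|>CP^d$. Let $\phi(c)$ be the sign of $r(c)-r^\sharp(c)$ for $|c|\leq CP^d$, and zero otherwise. Put $\hat\phi(\alpha)=\sum_c\phi(c)e(-\alpha c)$, so that $\int|\hat\phi|^2\ll P^d$. Define
\[ \phi^\sharp(c)=\int_\M\hat\phi(\alpha)e(\alpha c)d\alpha,\qquad\psi=\phi-\phi^\sharp. \]
Since $\sum_c r^\sharp(c)\phi(c)=\sum_cr(c)\phi^\sharp(c)$, we have
\[ \sum_{|c|\leq CP^d}|r(c)-r^\sharp(c)|=\sum_xw(x/P)\psi(F(x))=:\Xi. \]
By \eqref{eq:major} it suffices to show that $\Xi\ll P^{n-\delta}$.

Let $\tilde w$ be a weight of the same kind as $w$ which equals $1$ near the support of $w$. Expand the square and use $2|\hat\phi(\alpha)\hat\phi(\alpha')|\leq|\hat\phi(\alpha)|^2+|\hat\phi(\alpha')|^2$. As $\M-\M\subset\M(2Q^2)$, the bound \eqref{eq:L1} for $\tilde w$ gives
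\[ \sum_x\tilde w(x/P)|\phi^\sharp(F(x))|^2\leq\int|\hat\phi|^2\int_{\M(2Q^2)}|S_{\tilde w}|\ll P^n. \]
Since $|\phi|\leq1$, it follows that
\begin{equation}\label{eq:L2}
\sum_x\tilde w(x/P)|\psi(F(x))|^2\ll P^n.
\end{equation}

Take $v$ from Lemma \ref{le:polar} and put $T=\lfloor PQ^{-1/2}\rfloor$. Apply Theorem \ref{th:fibres} to the $G_j$, with $\e=1/48$, on a box $\B(C'P)$ containing every $x$ with $w(x/P)\neq0$. Let $\mathcal G$ be the set of points which are not removed.

Replace $x$ by $x+tv$ in $\Xi$ and average over $1\leq t\leq T$. The weight changes by $O((T/P)\tilde w((x+tv)/P))$. We bound both this change and the contribution of the removed points by Cauchy's inequality and \eqref{eq:L2}. The result is
\begin{equation}\label{eq:shift}
\Xi\ll P^nQ^{-1/2}+P^{n-\eta/2}+P^{n/2}\Theta^{1/2},
\end{equation}
where
\[ \Theta=\sum_{x\in\mathcal G}\Big|\frac1T\sum_{t=1}^T\psi(F(x+tv))\Big|^2. \]
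The summand depends only on the numbers $c_j=G_j(x)\ll P^{d-j}$, and each choice of these comes from $O(P^{n-D+\e})$ points of $\mathcal G$. Put $p(t)=c_1t+\cdots+c_{d-1}t^{d-1}+F(v)t^d$. Extending the sum over $c_0$ to $\Z$ and using Parseval's identity, we get
\[ \Theta\ll P^{n-D+\e}\int_{\alpha\notin\M}|\hat\phi(\alpha)|^2\sum_{c_1,\ldots,c_{d-1}}\Big|\frac1T\sum_{t=1}^Te(\alpha p(t))\Big|^2d\alpha, \]
where each $c_j$ runs over an interval of length $O(P^{d-j})$.

If $\alpha\notin\M$, Dirichlet's theorem gives a reduced fraction with $|\alpha-a/q|\leq q^{-2}$ and $Q<q\leq P^d/Q$. Open the square and sum over $c_1$ alone. The usual estimate for linear sums \cite[Chapter 2]{Va} bounds the result by a constant times
\begin{align*}
\frac1T\sum_{0\leq h<T}\min\left(P^{d-1},\operatorname{dist}(\alpha h,\Z)^{-1}\right)&\ll\Big(\frac1q+\frac1T\Big)(P^{d-1}+q\log q)\\
&\ll P^{d-1}Q^{-1/2}\log P.
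\end{align*}
The other coefficients take $O(P^{D-2d+1})$ values. Therefore
\[ \Theta\ll P^{n+\e}Q^{-1/2}\log P=P^{n-1/48}\log P. \]
Together with \eqref{eq:shift}, this proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Completion of the proof of the Main Theorem]
It suffices to treat locally represented $c$ with $X/2<|c|\leq X=P^d$. By homogeneity we can choose $w$ so that $\J(c/P^d)\gg1$ for all of these. Fix $p_0$ such that $\prod_{p>p_0}\sigma_p(c)\geq1/2$ for all $c$.

If $F(x)=c$ in $\Z_p$ then $x\cdot\nabla F(x)=dc$, so some partial derivative has valuation at most $j=v_p(dc)$. Hensel's lemma gives $\sigma_p(c)\geq p^{-(n-1)(2j+1)}$. Hence $\Sg(c)\gg m^{-2n}$, where $m$ is the part of $c$ composed of primes $p\leq p_0$.

For fixed $\theta>0$, only $O(X^{1-\theta/2})$ integers $c$ have $m>X^\theta$, since $\sum m^{-1/2}$ converges over such $m$. Each remaining $c$ with $r(c)=0$ contributes $\gg P^{n-d}X^{-2n\theta}$ to \eqref{eq:main}. So there are $O(X^{1-\delta/d+2n\theta})$ of these. We finish by taking $\theta$ small and reducing $\delta$.
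\end{proof}

\section{Extending the result}

The estimate \eqref{eq:main} allows us to transfer statements about typical integers to the values of $F$.

\begin{proof}[Proof of Theorem \ref{th:primes}]
By \eqref{eq:main}, the sum in question is
\[ P^{n-d}\sum_c\Lambda(|c|)\Sg(c)\J(c/P^d)+O(P^{n-\delta}\log P). \]
The series for $\Sg$ converges uniformly, so we may apply the prime number theorem in progressions term by term. As $\int\J=\int w$, this gives
\[ P^n\int w(x)dx\ \sum_q\frac{\mu(q)}{\varphi(q)}\sum_{(a,q)=1}A_q(a)+o(P^n). \]
The Euler factor of the series at $p$ is $1-(p^{1-n}\nu(p)-1)/(p-1)$, which equals the factor in the theorem.
\end{proof}

\begin{cor}
If $\mathcal Z\subset\Z$ has density zero, then $F(x)\in\mathcal Z$ for only $o(P^n)$ points $x\in\B(P)$.
\end{cor}

\begin{proof}
Since $\Sg$ and $\J$ are bounded, \eqref{eq:main} gives $\sum_{c\in\mathcal Z}r(c)=o(P^n)$. Take $w\geq1$ on all of $[-1,1]^n$ except an arbitrarily small ball about the origin.
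\end{proof}

For example, Smith \cite{Sm} has shown that the integers $c$ for which the quadratic twist by $c$ of a given elliptic curve over $\Q$ has rank at least 2 have density zero. So almost all of its twists by the values $F(x)$ have rank at most 1.

\section{An application to Manin's Conjecture}

The hypersurface $F(x)=G(y)$ is smooth, and Manin's Conjecture predicts that its counting function for the naive height has order $P^{n+m-d}$. We prove the lower bound by slicing, with $y$ as the parameter.

\begin{proof}[Proof of Theorem \ref{th:hasse}]
Over each completion the points of the hypersurface are Zariski dense. So there are local solutions $(x_v,y_v)$ with $F(x_v)=G(y_v)\neq0$, and we may take them to be integral at the finite places. Choose $w$ with $w(x_\infty)>0$, and a weight $w'$ on $\R^m\setminus\{0\}$ with $w'(y_\infty)>0$. The points $(y,y/P)$ equidistribute in $\hat\Z^m\times\R^m$, so
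\begin{equation}\label{eq:kappa}
\sum_yw'(y/P)\Sg(G(y))\J(G(y)/P^d)=(\kappa+o(1))P^m,
\end{equation}
where
\[ \kappa=\int_{\hat\Z^m}\Sg(G(y))dy\int_{\R^m}w'(y)\J(G(y))dy. \]
Both integrands are continuous and non-negative. They are positive at $(y_p)_p$ and $y_\infty$ respectively, and hence $\kappa>0$.

Apply Theorem \ref{th:fibres} to the single form $G$ with $\e=\delta/2$, which is possible because $m>d$. Let $\mathcal G$ be the set of remaining $y$ whose coordinates have greatest common divisor at most $K$. Restricting \eqref{eq:kappa} to $\mathcal G$ changes it by $O(P^{m-\eta}+P^m/K)$. For a large fixed $K$ the restricted sum is therefore at least $\kappa P^m/2$. The form $G$ takes each value $O(P^{m-d+\delta/2})$ times on $\mathcal G$, so \eqref{eq:main} gives
\[ \sum_{y\in\mathcal G}w'(y/P)\,r(G(y))\geq\frac\kappa2P^{n+m-d}-O(P^{n+m-d-\delta/2}). \]
The left side counts, with bounded weights, integer solutions $(x,y)\ll P$. Each rational point arises from at most $2K$ of them. Rescaling $P$ completes the proof.
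\end{proof}

\section{Concluding Remarks}

Our answer to Question 1 concerns almost all values. It does not give the Hasse principle for an arbitrary hypersurface $F=0$, because the single value $c=0$ may be exceptional. Nor do we obtain the matching upper bound in Theorem \ref{th:hasse}, which would require control of the points removed in Theorem \ref{th:fibres} on individual fibres.

One expects $n>d$ to suffice in the Main Theorem, as it does for a single form in Theorem \ref{th:fibres}. Our quadratic threshold comes from asking all the coefficients of $F(x+tv)$ to be spread out at once, which cannot happen when $n<d(d+1)/2$. A linear threshold would therefore need a different source of cancellation.

\end{document}
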